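\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}

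\numberwithin{equation}{section}
\begin{document}

\title[Algebras with irreducible module varieties]{A classification of the algebras with irreducible module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional algebra over an algebraically closed field is \emph{geometrically irreducible} if the connected components of all its module varieties are irreducible. We classify these algebras, with no restriction on the number of simple modules or on the Gabriel quiver. In particular, we prove the conjecture of Bobi\'nski and Schr\"oer that a minimal geometrically irreducible algebra has at most two simple modules. We also show that geometric irreducibility of a basic algebra $A$ is decided by the modules of dimension at most $\dim A$.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction and main results}


\subsection{Introduction}
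We fix an algebraically closed field $K$ of arbitrary characteristic. Apart from path algebras and polynomial rings, all algebras and modules are finite-dimensional over $K$. Modules are left modules unless we say otherwise.

The $A$-module structures on $K^d$ form an affine variety $\md(A,d)$. One would like to know what a geometric condition imposed on all these varieties says about $A$. The model answer is due to Bongartz~\cite{Bon91}: the module schemes of $A$ are all smooth exactly when $A$ is hereditary. Bobi\'nski and Schr\"oer call $A$ \emph{geometrically irreducible} if every connected component of every $\md(A,d)$ is irreducible, and they ask for a description of these algebras \cite[Problem~1.2]{BS1}. In~\cite{BS1} they answer the question for local algebras and for algebras whose quiver has no loops. They also conjecture that every geometrically irreducible algebra is glued from algebras with at most two simple modules.

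In~\cite{BS2} the same authors give a list of candidates with two simple modules, and they prove the conjecture for quivers without shortcuts. (A shortcut is an arrow parallel to a path which contains at least two arrows that are not loops.) Bobi\'nski~\cite{Bob} and Bobi\'nski and Zwara~\cite{BZ} showed that all the candidates are geometrically irreducible, which settled the case of two simple modules. The conjecture was also confirmed in \cite[Section~5]{BZ} for algebras whose minimal relations include none of degree one, where the degree disregards loops. In this paper we prove the conjecture in general and complete the classification.

\subsection{Main results}
We first define the algebras which occur. Consider the following data:
\begin{itemize}
\item a finite quiver $\Delta$ without oriented cycles, and positive integers $\bm=(m_i)$ indexed by its vertices;
\item a \emph{matching} $\cM$ in $\Delta$, that is, a set of arrows no two of which share a vertex, such that $m_{s(\alpha)}=m_{t(\alpha)}\geq 2$ for all $\alpha\in\cM$;
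\item integers $\bn=(n_\alpha)_{\alpha\in\cM}$ with $n_\alpha\in\{1,\,m_{s(\alpha)}-1\}$.
\end{itemize}
Add to $\Delta$ a loop $\vep_i$ at each vertex $i$ with $m_i\geq 2$. We write $A(\Delta,\bm,\cM,\bn)$ for the path algebra of the resulting quiver modulo the relations $\vep_i^{m_i}$ and
\[
\rho_\alpha:=\sum_{k=0}^{n_\alpha}\vep_{t(\alpha)}^{\,n_\alpha-k}\,\alpha\,\vep_{s(\alpha)}^{\,k}\qquad(\alpha\in\cM),
\]
and we call it a \emph{matching algebra}. If $\Delta$ is the quiver $0\xleftarrow{\alpha}1$, $\cM=\{\alpha\}$, $m_0=m_1=m$ and $n_\alpha=n$, we denote this algebra by $A(m,n)$.

\begin{Thm}\label{thm:main}
An algebra is geometrically irreducible if and only if it is Morita equivalent to a matching algebra.
\end{Thm}

For two simple modules this is \cite[Theorem~1.1]{BZ}. The ``if'' part follows at once from \cite{Bob,BZ}. The new part is the converse, which we prove in a stronger form.

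\begin{Thm}\label{thm:test}
Let $A$ be a basic algebra. If the connected components of $\md(A,d)$ are irreducible for all $d\leq\dim_K A$, then $A$ is isomorphic to a matching algebra.
\end{Thm}

Thus geometric irreducibility can be tested on finitely many varieties. The bound $\dim_K A$ cannot be replaced by $\dim_K A-1$ (see Remark~\ref{rem:sharp}).

\subsection{Minimal geometrically irreducible algebras}
We use the terminology of \cite[Subsection~1.3]{BS2}. Suppose that $A$ is Morita equivalent to $KQ/\cI$, where $Q$ is the union of two subquivers $Q'$ and $Q''$ without common arrows, and $\cI$ is generated by admissible ideals $\cI'\subseteq KQ'$ and $\cI''\subseteq KQ''$. Then $A$ is a \emph{gluing} of $KQ'/\cI'$ and $KQ''/\cI''$. A connected algebra is \emph{minimal} if it is not a gluing in which both $Q'$ and $Q''$ contain an arrow. The next theorem is the conjecture of Bobi\'nski and Schr\"oer. It removes the hypothesis on shortcuts from \cite[Theorem~1.2]{BS2}.

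\begin{Thm}\label{thm:conj}
A minimal geometrically irreducible algebra has at most two simple modules. It is Morita equivalent to one of the following:
\begin{enumerate}
\item $K[X]/(X^m)$, where $m\geq 1$;
\item the path algebra of the quiver $0\leftarrow 1$;
\item $A(m,1)$ or $A(m,m-1)$, where $m\geq 2$.
\end{enumerate}
\end{Thm}

Geometrically irreducible algebras were known to be Iwanaga--Gorenstein \cite[Proposition~4.2]{BS1}. We obtain the optimal bound on the dimensions involved. Here and below $D:=\Hom_K(-,K)$.

\begin{Cor}\label{cor:gor}
If $A$ is geometrically irreducible, then $\pdim D(A_A)\leq 1$ and $\idim {}_AA\leq 1$.
\end{Cor}

\subsection{Outline of the proof}
In the presence of shortcuts a relation may mix paths of different degrees, as in $\vep_0\alpha+\alpha\vep_2-\beta\gamma$. We therefore work with bimodules rather than with relations. Let $S$ be the subalgebra generated by the vertices and the loops, let $N$ be the ideal generated by the other arrows, and put $B:=N/N^2$.

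We first determine the $S$-bimodule $B$. This gives a new and short proof of \cite[Theorem~1.1]{BS2} under the weaker hypothesis of Theorem~\ref{thm:test}. The key step is then to show that $N$ is a projective $A$-module. We do this by restricting a module with a dense orbit to the complement of a source. Next we show that the non-projective summands of $B$ are supported on disjoint pairs of vertices. It follows that $N^2$ is an injective $S$-bimodule, so it splits off $N$, and $A$ is the tensor algebra $T_S(B)$.

The comparison of strata defined by Jordan types is taken from \cite{BS1,BS2}. Tensor algebras and projective modules were used for linearly oriented quivers in \cite[Section~5]{BS1}. Tensor algebras over products of truncated polynomial rings, and their Gorenstein property, go back to Geiss, Leclerc and Schr\"oer~\cite{GLS}.


\section{Varieties of representations}


\subsection{Quivers with relations}
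Let $A=KQ/\cI$ be a bound quiver algebra, so $\cI$ is an admissible ideal. Every basic algebra has this form. An arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$, and it lies in $e_{t(\alpha)}Ae_{s(\alpha)}$. We identify $A$-modules $M$ with representations, so that $M(i)=e_iM$ and each $a\in e_iAe_j$ gives a linear map $M(a)\colon M(j)\to M(i)$.

For a set $E$ of vertices, let $A[E]$ be the quotient of $A$ by the ideal generated by all $e_i$ with $i\notin E$. Its quiver is the full subquiver of $Q$ on $E$.

\subsection{Varieties of representations}
For a dimension vector $\bd=(d_i)$ we put $|\bd|:=\sum_i d_i$, and we write $\rep(A,\bd)$ for the variety of representations of $A$ on the spaces $K^{d_i}$. By~\cite{Bon91}, geometric irreducibility is invariant under Morita equivalence. Moreover, the connected components of $\md(A,d)$ correspond to the dimension vectors $\bd$ with $|\bd|=d$, and such a component is irreducible if and only if $\rep(A,\bd)$ is. The hypothesis of Theorem~\ref{thm:test} therefore reads
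\begin{equation}\tag{$*$}\label{star}
\text{$\rep(A,\bd)$ is irreducible whenever $|\bd|\leq\dim_K A$.}
\end{equation}
Condition~\eqref{star} passes to $A^{\op}$, by transposing matrices. It also passes to each $A[E]$, since $\rep(A[E],\bd)=\rep(A,\bd)$ for $\bd$ supported on $E$.

The group $\GL(\bd)=\prod_i\GL_{d_i}(K)$ acts on $\rep(A,\bd)$, and the orbit $\cO_M$ of $M$ has dimension $\dim\GL(\bd)-\dim_K\End_A(M)$. We need two standard facts.

\begin{Lem}\label{lem:orbits}
Let $M$, $M'$ and $M''$ be $A$-modules.
\begin{enumerate}
\item If $M$ is projective or injective, then $\cO_M$ is open.
\item If the orbit of $M'\oplus M''$ is dense, then $\Ext_A^1(M'',M')=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Modules without self-extensions have open orbits by Voigt's lemma~\cite{Gab}, which gives (1). If $0\to M'\to Y\to M''\to 0$ is exact and does not split, then $\cO_{M'\oplus M''}\subseteq\ol{\cO_Y}\setminus\cO_Y$ (see~\cite{Bon96}). Hence $\dim\cO_{M'\oplus M''}<\dim\cO_Y$, which gives (2).
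\end{proof}


\section{Preliminary observations}


\subsection{The possible quivers}
The following is \cite[Lemmas~3.1 and~3.2]{BS1}. We recall the arguments, to make clear that they only need~\eqref{star}.

\begin{Prop}\label{prop:quiver}
If $A=KQ/\cI$ satisfies~\eqref{star}, then the quiver obtained from $Q$ by deleting the loops has no oriented cycles, and each vertex carries at most one loop.
\end{Prop}

\begin{proof}
Suppose that $\alpha_1\cdots\alpha_l$ is an oriented cycle through $l\geq 2$ distinct vertices. Let $\bd$ be $1$ at these vertices and $0$ elsewhere. Each condition $M(\alpha_k)\neq 0$ defines a nonempty open subset of $\rep(A,\bd)$. These subsets have no common point, because the cycle is nilpotent in $A$. This contradicts~\eqref{star}.

For the second claim we pass to $A[\{i\}]$, so we may assume that $A$ is local and $A\neq K$. The modules $A$ and $DA$ have open orbits in the same irreducible variety, hence $A\cong DA$. In dimension $\dim_K A-1$, having a simple top and having a simple socle are open conditions. They are satisfied by $A/\soc A$ and by $\rad A$, respectively, so some module satisfies both. This module embeds in $DA\cong A$ with codimension one, so it is isomorphic to $\rad A$. Thus $\rad A$ has a simple top, which means that there is exactly one loop.
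\end{proof}

\subsection{Truncated polynomial algebras}
The indecomposable modules over $\Lambda=K[X]/(X^m)$ are the modules $U_p:=K[X]/(X^p)$ with $1\leq p\leq m$, and
\begin{equation}\label{eq:hom}
\dim_K\Hom_\Lambda(U_p,U_q)=\min\{p,q\}.
\end{equation}
We call a $\Lambda$-module \emph{maximal} if at most one summand in its decomposition into indecomposables is not free. The variety $\rep(\Lambda,d)$ is irreducible, and the maximal modules of dimension $d$ form its dense open orbit~\cite{Ger}. Note that a direct summand of a maximal module is maximal, and that a maximal module of dimension $d$ has $\lceil d/m\rceil$ indecomposable summands. From~\eqref{eq:hom} we get
\begin{equation}\label{eq:codim}
\dim\cO_{U_p}-\dim\cO_{U_{p-1}\oplus U_1}=2\qquad(2\leq p\leq m).
\end{equation}

\subsection{Two reducible varieties}
Let $n,n'\geq 1$ and $d:=\max\{n,n'\}+1$. Let $\cY(n,n')$ be the variety of triples $(X,u,v)$, where $X$ is a nilpotent $d\times d$ matrix and $u$, $v$ are column vectors with $X^nu=0$ and $X^{n'}v=0$. Define $\cY'(n,n')$ in the same way, but with $u$ a row vector satisfying $uX^n=0$. The following count comes from the proof of \cite[Lemma~5.2]{BS2}.

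\begin{Lem}\label{lem:Y}
The varieties $\cY(n,n')$ and $\cY'(n,n')$ are reducible.
\end{Lem}

\begin{proof}
The triples in which $X$ has Jordan type $(d)$ form an open subset of dimension $\dim\cO_{U_d}+n+n'$. Since $n,n'\leq d-1$, the triples in which $X$ has Jordan type $(d-1,1)$ form a locally closed subset of dimension $\dim\cO_{U_{d-1}\oplus U_1}+(n+1)+(n'+1)$. By~\eqref{eq:codim} the two dimensions agree. The subsets are disjoint, so the first one is not dense.
\end{proof}


\section{Proof of Theorem~\ref{thm:test}}


\subsection{Notation}
In this section $A=KQ/\cI$ is a bound quiver algebra satisfying~\eqref{star}. By Proposition~\ref{prop:quiver}, $A_i:=e_iAe_i$ is isomorphic to $K[X]/(X^{m_i})$ for some $m_i\geq 1$, and the vertices can be ordered so that $e_iAe_j=0$ for $i>j$. Hence $A=S\oplus N$, where
\[
S:=\bigoplus_i A_i\qquad\text{and}\qquad N:=\bigoplus_{i\neq j}e_iAe_j
\]
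are a subalgebra and a nilpotent ideal, respectively. Put
\[
B:=N/N^2,\qquad B_{ij}:=e_iBe_j,\qquad \Gamma_{ij}:=A_i\otimes_K A_j.
\]
We regard $A_i$-$A_j$-bimodules as modules over $\Gamma_{ij}$. This algebra is commutative, local and self-injective, so its free modules are injective.

For $i\neq j$ we have $e_iN^2e_j=\sum_{k\neq i,j}e_iAe_kAe_j$. It follows that passing from $A$ to $A[E]$ changes neither $A_i$ nor $B_{ij}$ for $i,j\in E$, and that $B_{ij}=e_iA[\{i,j\}]e_j$.

\subsection{The bimodules $B_{ij}$}

\begin{Prop}\label{prop:two}
For $i\neq j$, the bimodule $B_{ij}$ is free over $A_i$ and over $A_j$. There is a decomposition $B_{ij}=F_{ij}\oplus C_{ij}$, with $F_{ij}$ a free $\Gamma_{ij}$-module, such that one of the following holds:
\begin{enumerate}
\item $C_{ij}=0$;
\item $m_i=m_j\geq 2$ and
\[
C_{ij}\cong\Gamma_{ij}\Big/\Bigl(\,\sum_{k=0}^{n}x^{n-k}y^k\Bigr)
\]
for some $n=n_{ij}\in\{1,m_i-1\}$ and some generators $x$ of $\rad A_i$ and $y$ of $\rad A_j$.
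\end{enumerate}
\end{Prop}

For the proof we replace $A$ by $A[\{i,j\}]$ and rename $i$ and $j$ as $0$ and $1$. We may assume $B_{01}\neq 0$. Then $B=e_0Ae_1$ and
\[
\dim_K A=m_0+m_1+\dim_K B.
\]
Write $A_0=K[x]/(x^{m_0})$, $A_1=K[y]/(y^{m_1})$ and $\Gamma:=\Gamma_{01}$. Passing to $A^{\op}$ interchanges the roles of $x$ and $y$, so every statement below has a symmetric version.

\begin{step}\label{step:test}
If $V$ is a maximal $A_1$-module with $\dim_K V\leq m_1+\dim_K B$, then $B\otimes_{A_1}V$ is a maximal $A_0$-module.
\end{step}

\begin{proof}
We may assume $m_0\geq 2$. Put $\bd:=(m_0,\dim_K V)$, so that $\rep(A,\bd)$ is irreducible by~\eqref{star}. For an $A_0$-module $W$ of dimension $m_0$, let $\cS_W$ be the locally closed set of all $M\in\rep(A,\bd)$ with $M(0)\cong W$ and $M(1)\cong V$. Once $M(0)$ and $M(1)$ are fixed, the rest of the module structure is an arbitrary $A_0$-linear map $B\otimes_{A_1}M(1)\to M(0)$. Therefore
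\[
\dim\cS_W=\dim\cO_W+\dim\cO_V+\dim_K\Hom_{A_0}(B\otimes_{A_1}V,W).
\]
Take $W:=U_{m_0}$ and $W':=U_{m_0-1}\oplus U_1$. The set $\cS_W$ is open, nonempty and disjoint from $\cS_{W'}$, so $\dim\cS_{W'}<\dim\cS_W$. By~\eqref{eq:hom}, the difference $\dim_K\Hom(U_p,W')-\dim_K\Hom(U_p,W)$ equals $1$ if $p<m_0$ and $0$ if $p=m_0$. Together with~\eqref{eq:codim} this gives
\[
\dim\cS_{W'}-\dim\cS_W=\nu-2,
\]
where $\nu$ is the number of non-free indecomposable summands of $B\otimes_{A_1}V$. Hence $\nu\leq 1$.
\end{proof}

\begin{step}\label{step:free}
$B$ is free over $A_0$ and over $A_1$.
\end{step}

\begin{proof}
By symmetry we may assume $m_1\leq m_0$. Choose an arrow $\alpha\colon 1\to 0$. In the irreducible variety $\rep(A,(m_1,m_1))$, the conditions ``$M(\alpha)$ is invertible'' and ``$M(x)^{m_1-1}\neq 0$'' define nonempty open subsets. These subsets meet, so $x^{m_1-1}\alpha\neq 0$ and thus $\dim_K B\geq m_1$.

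Step~\ref{step:test} now applies to $V=A_1\oplus A_1$ and shows that $B\oplus B$ is a maximal $A_0$-module. Hence $B$ is free over $A_0$. In particular $\dim_K B\geq m_0$, and the symmetric version of Step~\ref{step:test} shows in the same way that $B$ is free over $A_1$.
\end{proof}

Write $B=F\oplus C$, where $F$ is a free $\Gamma$-module and $C$ has no nonzero free summand. We may assume $C\neq 0$. By Step~\ref{step:free}, $C$ is free over $A_0$ and over $A_1$. Applying Step~\ref{step:test} to $V=U_b$, we see that
\begin{equation}\label{eq:max}
\text{$C/y^bC$ is a maximal $A_0$-module for $1\leq b\leq m_1$.}
\end{equation}

\begin{step}\label{step:cyclic}
We have $C/yC\cong U_n$ over $A_0$ and $C/xC\cong U_{n'}$ over $A_1$, where $1\leq n<m_0$ and $1\leq n'<m_1$. In particular, $C$ is a cyclic $\Gamma$-module.
\end{step}

\begin{proof}
Suppose that $C/yC$ has a nonzero free summand over $A_0$. Then there is $c\in C$ with $x^{m_0-1}c\notin yC$. Since $C$ is free over $A_1$, the kernel of $y^{m_1-1}$ on $C$ is $yC$, so $x^{m_0-1}y^{m_1-1}c\neq 0$. The element $x^{m_0-1}y^{m_1-1}$ spans the socle of $\Gamma$, hence $\Gamma c\cong\Gamma$. This submodule is injective and so splits off $C$, a contradiction.

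Thus the nonzero module $C/yC$ is maximal by~\eqref{eq:max} and has no free summand. This proves the first claim. The second is symmetric, and the last follows from Nakayama's lemma.
\end{proof}

\begin{step}\label{step:numbers}
We have $m_0=m_1$ and $n=n'\in\{1,m_0-1\}$.
\end{step}

\begin{proof}
Freeness on both sides gives $\dim_K C=nm_1=n'm_0$. Put $\theta:=n/m_0=n'/m_1$. For $1\leq b\leq m_1$, the $A_0$-module $C/y^bC$ has dimension $nb$, so by~\eqref{eq:max} it has $\lceil\theta b\rceil$ indecomposable summands. This number is also the dimension of its top $C/(xC+y^bC)\cong U_{n'}/y^bU_{n'}$. Hence
\[
\lceil\theta b\rceil=\min\{b,n'\}\qquad(1\leq b\leq m_1).
\]
Suppose that $2\leq n'\leq m_1-2$. For $b=2$ we get $\lceil 2\theta\rceil=2$, so $2\theta>1$. For $b=m_1-2$ we get $\lceil n'-2\theta\rceil=n'$, so $2\theta<1$. This contradiction shows that $n'\in\{1,m_1-1\}$. By symmetry $n\in\{1,m_0-1\}$. Thus the equal fractions $n/m_0$ and $n'/m_1$ are both in lowest terms, and the claim follows.
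\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
It remains to identify $C$. Put $m:=m_0=m_1\geq 2$. Let $L$ be any $\Gamma$-module which is free of rank one over both $A_0$ and $A_1$. Then $x$ acts on $L$ as multiplication by some $u\in A_1$. Since $u^m=0$ and $u^{m-1}\neq 0$, the element $u$ generates $\rad A_1$.

If $n=1$, we take $L=C$ and replace $y$ by $-u$. Then $C$ is a quotient of $\Gamma/(x+y)$. Both modules have dimension $m$, so they are isomorphic.

If $n=m-1$, write $C=\Gamma/J$. The ideal $J$ is free of rank one over $A_0$ and over $A_1$. We take $L=J$ and replace $y$ by $u$. Then $J$ lies in the kernel of multiplication by $x-y$ on $\Gamma$. This kernel has dimension $\dim_K\Gamma/(x-y)=m$, so it equals $J$. It contains $\rho:=\sum_{k=0}^{m-1}x^{m-1-k}y^k$, because $(x-y)\rho=x^m-y^m=0$. Finally, $x^{m-1}\rho=x^{m-1}y^{m-1}\neq 0$, so $\dim_K\Gamma\rho\geq m$ and $J=\Gamma\rho$.
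\end{proof}

We return to an arbitrary number of vertices and fix decompositions as in Proposition~\ref{prop:two}. We call $(i,j)$ a \emph{special pair} if $C_{ij}\neq 0$. In this case $C_{ij}$ is cyclic and
\begin{equation}\label{eq:tops}
C_{ij}/C_{ij}(\rad A_j)\cong U_{n_{ij}},\qquad C_{ij}/(\rad A_i)C_{ij}\cong U_{n_{ij}}
\end{equation}
as modules over $A_i$ and over $A_j$, respectively.

\subsection{The ideal $N$ is projective}

\begin{Prop}\label{prop:proj}
$N$ is a projective left $A$-module.
\end{Prop}

\begin{proof}
Number the vertices $1,\dots,r$ so that $e_iAe_j=0$ for $i>j$. We use induction on $r$. For $r=1$ we have $N=0$, so let $r\geq 2$. For $j<r$, the modules $Ae_j$ and $Ne_j$ do not change when we pass to $A[\{1,\dots,r-1\}]$. By induction these $Ne_j$ are projective. It remains to treat $R:=Ne_r$.

We first show that
\begin{equation}\label{eq:ext}
\Ext_A^1(R,Ae_1)=0.
\end{equation}
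Let $\bd$ be the dimension vector of $Ae_r\oplus Ae_1$. Then $|\bd|\leq\dim_K A$, so the orbit of this projective module is dense in $\rep(A,\bd)$ by Lemma~\ref{lem:orbits}(1). Let $\bd'$ be obtained from $\bd$ by replacing $d_r$ with $0$. For every $A$-module $M$, the subspace $(1-e_r)M$ is a submodule, because $e_rA(1-e_r)=0$. Thus we have an equivariant morphism
\[
\pi\colon\rep(A,\bd)\to\rep(A,\bd'),\qquad M\mapsto(1-e_r)M.
\]
It is surjective, since one can add $d_r$ copies of the simple module at $r$ to any point of the target. Hence $\pi$ maps the dense orbit to a dense orbit. As $(1-e_r)(Ae_r\oplus Ae_1)=R\oplus Ae_1$, Lemma~\ref{lem:orbits}(2) gives~\eqref{eq:ext}.

Now let $P\to R$ be a projective cover, with kernel $L$. If $J$ is an ideal of $A$ such that $R/JR$ is a projective $A/J$-module, then $L\subseteq JP$. Indeed, the surjection $P/JP\to R/JR$ splits and its kernel lies in the radical, so it is an isomorphism. We use this observation twice.

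First take $J=N$. The module $R/NR=\bigoplus_i B_{ir}$ is projective over $A/N=S$ by Proposition~\ref{prop:two}. Hence $L\subseteq NP$.

Next take $J=Ae_1A=e_1A$. Then $A/J=A[\{2,\dots,r\}]$, and $R/JR=R/e_1R$ is the analogue of $Ne_r$ for this algebra. It is projective by induction. Hence $L\subseteq e_1P$, so $L$ is supported at the vertex $1$.

Suppose that $L\neq 0$. Then $L$ maps onto the simple module at $1$, which is the socle of $Ae_1=A_1$. So there is a nonzero homomorphism $L\to Ae_1$. By~\eqref{eq:ext} it extends to a homomorphism $g\colon P\to Ae_1$. But $g(L)\subseteq g(NP)\subseteq Ne_1=0$, a contradiction. Thus $R\cong P$.
\end{proof}

\begin{Cor}\label{cor:graded}
For each $k\geq 1$, multiplication induces an isomorphism of $S$-bimodules $B^{\otimes_S k}\to N^k/N^{k+1}$.
\end{Cor}

\begin{proof}
Since $N$ is flat, multiplication $J\otimes_A N\to JN$ is bijective for every right ideal $J$. Taking $J=N^k$ and $J=N^{k+1}$, we obtain
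\[
N^{k+1}/N^{k+2}\cong(N^k/N^{k+1})\otimes_A N\cong(N^k/N^{k+1})\otimes_S B.
\]
The claim follows by induction.
\end{proof}

\subsection{Splitting off $N^2$}

\begin{Lem}\label{lem:split}
\begin{enumerate}
\item The bimodule $B_{ij}\otimes_{A_j}B_{jk}$ is the direct sum of $C_{ij}\otimes_{A_j}C_{jk}$ and a free $\Gamma_{ik}$-module.
\item Suppose that there are no vertices $i,j,k$ such that $(i,j)$ and $(j,k)$ are both special. Then $A\cong T_S(B)$, by an isomorphism which is the identity on $S$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $L$ be an $A_j$-$A_k$-bimodule which is free over $A_k$. Then $\Gamma_{ij}\otimes_{A_j}L\cong A_i\otimes_K L$ is a free $\Gamma_{ik}$-module. This remark, its symmetric version and Proposition~\ref{prop:two} give (1).

Under the hypothesis of (2), part (1) shows that $B\otimes_S B$ is a projective $S$-bimodule. By the same remark and induction, so is $B^{\otimes_S l}$ for every $l\geq 2$. By Corollary~\ref{cor:graded}, $N^2$ is filtered by these bimodules, so it is projective. It is then injective, since $S\otimes_K S$ is self-injective. Hence the projection $N\to B$ has a bimodule section. This section extends to an algebra homomorphism $T_S(B)\to A$, which is bijective by Corollary~\ref{cor:graded}.
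\end{proof}

\subsection{Special pairs do not overlap}

\begin{Prop}\label{prop:overlap}
Two distinct special pairs have no vertex in common.
\end{Prop}

\begin{proof}
Suppose that two distinct special pairs share a vertex. The pairs $(i,j)$ and $(j,i)$ cannot both be special, so exactly three vertices are involved. Passing to $A[E]$, we may assume that these are all the vertices. We number them $0,1,2$ so that $e_iAe_j=0$ for $i>j$. By Proposition~\ref{prop:two} we have $m_0=m_1=m_2=:m$. Since $\dim_K A\geq 3m$, condition~\eqref{star} applies to all $\bd$ with $|\bd|\leq m+2$.

\smallskip
\emph{Case 1: $(0,1)$ and $(1,2)$ are special.}
Put $n:=n_{01}$, $n':=n_{12}$ and $H:=e_0Ae_2$. We have $e_0Ae_1=B_{01}$ and $e_1Ae_2=B_{12}$. Choose generators $\beta$ of $C_{01}$, $\gamma$ of $C_{12}$ and $\vep$ of $\rad A_1$. As $N^3=0$, Corollary~\ref{cor:graded} and Lemma~\ref{lem:split}(1) give
\[
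B_{01}\otimes_{A_1}B_{12}\cong N^2=C\oplus F\subseteq H,
\]
where $C\cong C_{01}\otimes_{A_1}C_{12}$ and $F$ is a free $\Gamma_{02}$-module. For a $\Gamma_{02}$-module $L$, write
\[
\ol L:=L/\bigl((\rad A_0)L+L(\rad A_2)\bigr).
\]
By~\eqref{eq:tops} we have $\ol C\cong U_n\otimes_{A_1}U_{n'}$. Hence the classes of the elements
\begin{equation}\label{eq:basis}
\beta\vep^k\gamma,\qquad 0\leq k<\min\{n,n'\},
\end{equation}
form a basis of $\ol C$.

Let $1\leq d\leq m$. On a representation $M$ of dimension vector $(1,d,1)$, the radicals of $A_0$ and $A_2$ act as zero. Such a representation therefore amounts to the following data:
\begin{itemize}
\item a nilpotent $d\times d$ matrix $X=M(\vep)$;
\item a right $A_1$-linear map $b$ from $B_{01}/(\rad A_0)B_{01}$ to the row vectors;
\item a left $A_1$-linear map $c$ from $B_{12}/B_{12}(\rad A_2)$ to the column vectors;
\item a linear form $\chi$ on $\ol H$ with $\chi(\xi\eta)=b(\xi)c(\eta)$ for all $\xi\in B_{01}$ and $\eta\in B_{12}$.
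\end{itemize}
Put $u:=b(\beta)$ and $v:=c(\gamma)$. By~\eqref{eq:tops}, for a given $X$, a map $b$ with a prescribed value $u$ exists if and only if $uX^n=0$. Likewise, a map $c$ with a prescribed value $v$ exists if and only if $X^{n'}v=0$.

Assume first that the elements~\eqref{eq:basis} are linearly dependent in $\ol H$. Fix a nontrivial linear dependence, let $k$ be the smallest exponent occurring in it, and take $d:=k+1$. Since $X^{k+1}=0$, applying $\chi$ to the dependence gives $uX^kv=0$ for every $M$. The matrix $X^k$ has rank at most one. Hence $\rep(A,(1,d,1))$ is the union of the two closed subsets defined by $uX^k=0$ and by $X^kv=0$. Both subsets are proper. To see this for the first, let $X$ be a Jordan block and put $c=0$ and $\chi=0$. Then $X^n=0$ because $n>k$, so $u$ can be any row vector, while $X^k\neq 0$. For the second, put $b=0$ instead of $c=0$. This contradicts~\eqref{star}.

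Assume now that the elements~\eqref{eq:basis} are linearly independent in $\ol H$. We claim that the natural map $\ol{N^2}=\ol C\oplus\ol F\to\ol H$ is injective. As $F$ is an injective $\Gamma_{02}$-module, the projection $N^2\to F$ extends to $H$. So an element of the kernel has zero component in $\ol F$, and then it vanishes by our assumption. This proves the claim.

For arbitrary $X$, $b$ and $c$, the rule $\xi\otimes\eta\mapsto b(\xi)c(\eta)$ defines a linear form on $\ol{N^2}$. By the claim, it extends to a linear form $\chi$ on $\ol H$. Take $d:=\max\{n,n'\}+1\leq m$. We conclude that the morphism $M\mapsto(X,u,v)$ maps $\rep(A,(1,d,1))$ onto $\cY'(n,n')$. By Lemma~\ref{lem:Y}, this contradicts~\eqref{star}.

\smallskip
\emph{Case 2: $(0,1)$ and $(1,2)$ are not both special.}
After passing to $A^{\op}$ if necessary, we may assume that the special pairs are $(0,1)$ and $(0,2)$. Lemma~\ref{lem:split}(2) allows us to identify $A$ with $T_S(B)$. A representation of $A$ is then an $S$-module $M$ together with arbitrary $A_i$-linear maps $B_{ij}\otimes_{A_j}M(j)\to M(i)$. Choose generators $\beta$ of $C_{01}$, $\beta'$ of $C_{02}$ and $\vep$ of $\rad A_0$, and put $d:=\max\{n_{01},n_{02}\}+1\leq m$. By~\eqref{eq:tops}, the morphism
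\[
M\mapsto(M(\vep),M(\beta),M(\beta'))
\]
maps $\rep(A,(d,1,1))$ onto $\cY(n_{01},n_{02})$. By Lemma~\ref{lem:Y}, this again contradicts~\eqref{star}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}
Proposition~\ref{prop:overlap} and Lemma~\ref{lem:split}(2) give $A\cong T_S(B)$. For each vertex $i$ with $m_i\geq 2$ choose a generator $\vep_i$ of $\rad A_i$. At the two vertices of a special pair, take the generators provided by Proposition~\ref{prop:two}. These choices do not conflict, since the special pairs are disjoint.

Define a quiver $\Delta$ on the vertices of $Q$ as follows. It has one arrow $j\to i$ for each element of a $\Gamma_{ij}$-basis of $F_{ij}$. If $(i,j)$ is special, it has one further arrow $\alpha\colon j\to i$, corresponding to a generator of $C_{ij}$, and we put $n_\alpha:=n_{ij}$. These further arrows form a matching $\cM$. The quiver $\Delta$ has no oriented cycles, because $B_{ij}=0$ unless $i<j$.

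By Proposition~\ref{prop:two}, $B$ is the $S$-bimodule generated by the arrows of $\Delta$, with defining relations $\rho_\alpha$ for $\alpha\in\cM$. The universal property of the tensor algebra now gives $T_S(B)\cong A(\Delta,\bm,\cM,\bn)$. \qed

\begin{Rem}\label{rem:sharp}
Let $A=K[X,Y]/(X,Y)^2$, which has dimension $3$. For $d\leq 2$, the variety $\md(A,d)$ consists of the simultaneous conjugates of arbitrary pairs of strictly upper triangular matrices, so it is irreducible. However, $A$ is not geometrically irreducible, by Proposition~\ref{prop:quiver}. Hence the bound in Theorem~\ref{thm:test} cannot be lowered to $\dim_K A-1$.
\end{Rem}


\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:conj}}


\subsection{Blocks of arrows}
Let $A=A(\Delta,\bm,\cM,\bn)$. We partition the arrows of its quiver, including the loops, into \emph{blocks}. Each $\alpha\in\cM$ gives a block $\{\alpha,\vep_{s(\alpha)},\vep_{t(\alpha)}\}$, and every remaining arrow forms a block by itself. The blocks are disjoint because $\cM$ is a matching. Each defining relation of $A$ involves arrows from only one block.

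We quote the following theorem, which says that $A(m,1)$ and $A(m,m-1)$ are geometrically irreducible. For $n=1$ it is \cite[Theorem~1.1]{Bob}, after replacing $Y$ by $-Y$. For $n=m-1$ it is \cite[Theorem~1.2]{BZ}.

\begin{Thm}[Bobi\'nski; Bobi\'nski--Zwara]\label{thm:known}
Let $m\geq 2$, $n\in\{1,m-1\}$ and $d_0,d_1\geq 0$. The triples $(X,Y,Z)$ of matrices of sizes $d_0\times d_0$, $d_1\times d_1$ and $d_0\times d_1$ such that
\[
X^m=0,\qquad Y^m=0,\qquad\sum_{k=0}^nX^{n-k}ZY^k=0
\]
form an irreducible variety.
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:main}}
A geometrically irreducible algebra is Morita equivalent to a basic one, which is again geometrically irreducible. By Theorem~\ref{thm:test}, the latter is a matching algebra.

Conversely, let $A$ be a matching algebra and $\bd$ a dimension vector. Then $\rep(A,\bd)$ is a product with one factor for each block. Each factor is an affine space, a variety $\rep(K[X]/(X^{m_i}),d_i)$, or one of the varieties in Theorem~\ref{thm:known}. All factors are irreducible, hence so is $\rep(A,\bd)$. \qed

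\subsection{Proof of Theorem~\ref{thm:conj}}
By Theorem~\ref{thm:main} we may assume that the given minimal algebra $A$ is a matching algebra. Suppose that there are at least two blocks. Let $Q'$ consist of one block and its vertices, and let $Q''$ consist of all vertices and all other arrows. Each defining relation lies in $KQ'$ or in $KQ''$. So $A$ is a gluing in which both quivers contain an arrow, contrary to minimality.

Hence there is at most one block. Since $A$ is connected, it is $K$ if there is no block. Otherwise the block is a single loop, a single arrow of $\Delta$, or a triple $\{\alpha,\vep_{s(\alpha)},\vep_{t(\alpha)}\}$. These three cases give the algebras in (1), (2) and (3). \qed

\subsection{Proof of Corollary~\ref{cor:gor}}
We may assume that $A$ is basic. By Proposition~\ref{prop:proj}, the $A$-module $S=A/N$ has projective dimension at most one. Hence the same holds for every projective $S$-module, regarded as an $A$-module.

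By Proposition~\ref{prop:two} and Corollary~\ref{cor:graded}, the quotients $N^k/N^{k+1}$ for $k\geq 0$ are projective right $S$-modules. As $S$ is self-injective, their duals are projective left $S$-modules. These duals are the factors of a filtration of $D(A_A)$, so $\pdim D(A_A)\leq 1$. The same argument for $A^{\op}$ gives $\idim{}_AA\leq 1$. \qed


\end{document}
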